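# Polyregular functions on compressed words: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word-to-word function is compatible with compression if a straight-line program for its input can be transformed in polynomial time into a straight-line program for its output. Bojańczyk and Lohrey proved that this holds for the regular functions and for a subclass of the polyregular functions, but not for all polyregular functions. This leaves the problem of describing those for which it holds.

We solve this problem by a dichotomy. Either a polyregular function $f$ is compatible with compression, or there are three words $u,x,v$ such that every straight-line program for $f(ux^nv)$ has size $\Omega(n)$. Hence the worst-case increase in compressed size is either polynomial or exponential, and if small outputs always exist then they can be computed in polynomial time.

## 1 Introduction

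Large words are often stored in compressed form, and one would like to transform them without decompressing them. A standard format is the *straight-line program* (SLP), a context-free grammar which generates a single word. An SLP of size $s$ can describe a word of length $2^{s-1}$. A function is *compatible with compression* if it can be evaluated in polynomial time when both its input and its output are SLPs.

**Transducers on compressed words.** Two-way transducers compute the *regular functions*. Nesting them gives pebble transducers, which compute the *polyregular functions*. This class is closed under composition, and is also described by for-programs [4] and by logical interpretations [7].

One-way transducers preserve compression [2]. Bojańczyk and Lohrey [8] showed that every regular function is compatible with compression, and that some polyregular function increases the compressed size exponentially. They also identified a compatible subclass, the *rectangular* polyregular functions. For an arbitrary polyregular function, Lohrey [13] lists the uncompressed output with constant delay from a compressed input. To our knowledge, no characterization of the compatible functions was known.

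**Where the difficulty lies.** Consider the functions
$$w\mapsto\prod_{i=1}^{|w|} w[i{:}|w|]\,\#\,w[1{:}i] \qquad\text{and}\qquad w\mapsto\prod_{i=1}^{|w|} w[i{:}|w|]\,\#\,w[1{:}i{-}1].$$
In both, the iterations produce pairwise different words. The first function is compatible, since it equals $w(\#w)^{|w|}$. The second is not: on $(ab)^n$ it produces $2n-1$ different blocks between consecutive symbols $\#$. A characterization has to account for all the ways in which outputs of different iterations can merge.

**Contributions.** We show that a polyregular function $f$ fails to be compatible if and only if, for some words $u,x,v$, the word $f(ux^nv)$ needs SLPs of size $\Omega(n)$. Since $ux^nv$ has an SLP of size $O(\log n)$, this excludes any intermediate blow-up. It also shows, without complexity-theoretic assumptions, that output size is the only obstacle to polynomial-time evaluation. We do not show that the criterion is decidable.

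The proof borrows several tools. Precomputing a factorization forest in order to either pump or simplify a transducer is a technique from work on growth rates [5,11]. The polynomial behavior of counting functions under pumping is used in [10]. Our groups resemble Lyndon's groups with parametric exponents [14]. Lemma 6.3 is a quantitative relative of Baumslag's lemma on big powers [1], and ends with a standard counting argument for grammars [9]. The main step is to let each loop act on a tree, so that an unbounded orbit gives an incompressible output and a fixed vertex gives an algorithm.

**Outline.** Section 2 contains preliminaries and Section 3 states the dichotomy. Section 4 introduces programs on nested lists, to which Section 5 reduces the problem. Section 6 proves the dichotomy for these programs. Four auxiliary lemmas are proved in the appendices.

## 2 Preliminaries on compression and free groups

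An SLP is a sequence of rules $X\to a$, $X\to\varepsilon$ or $X\to X'X''$, where $a$ is a letter and $X',X''$ are defined earlier. It describes the word derived from its last rule, and its size is its number of rules. We write $\mathrm{slp}(w)$ for the least size of an SLP for $w$.

A word $w$ has at most $\mathrm{slp}(w)$ distinct factors $\#y\#$ with no $\#$ in $y$. Indeed, each of them straddles the middle of some rule $X\to X'X''$, and this rule determines it.

**Theorem 2.1.** *The following functions are compatible with compression:*

1. *every regular function [8];*
2. *free reduction of words over $B\cup B^{-1}$ [12,16].*

Let $\mathbb F$ be the free group on the output alphabet $B$. We use the following classical facts [15].

- Pairwise commuting elements lie in a cyclic subgroup. Two non-commuting elements freely generate a subgroup.
- Commutation is transitive on $\mathbb F\setminus\{1\}$.
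- If $g\ne1$ commutes with $hgh^{-1}$, then it commutes with $h$. No $g\neq1$ is conjugate to $g^{-1}$.
- The Magnus morphism $b\mapsto 1+b$ embeds $\mathbb F$ in the group of noncommutative integer power series with constant term $1$.

The *coefficients* of $g\in\mathbb F$ are those of its series. For $g\in B^*$, the coefficient of a word $\nu$ counts the occurrences of $\nu$ as a scattered subword of $g$.

## 3 Polyregular functions and compression

Let $A_k=A\times\{0,1\}^k$, and identify $A$ with the letters whose bits are all $0$. The word $w\bullet_j i$ is obtained from $w$ by setting the $j$-th bit of position $i$ to $1$.

**Definition 3.1.** Let $f_0:A_k^*\to B^*$ factor through a morphism $\mu:A_k^*\to\mathbb M$ into a finite monoid. For each $1\le j\le k$, let $f_j$ be given by one of the two formulas
$$f_j(w)=f_{j-1}(w\bullet_j1)\cdots f_{j-1}(w\bullet_j|w|),\qquad f_j(w)=f_{j-1}(w\bullet_j|w|)\cdots f_{j-1}(w\bullet_j1).$$
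The restriction of $f_k$ to $A^*$ is a *$k$-loop function*.

Every polyregular function agrees with a $k$-loop function on all but finitely many inputs. This is the prenex form of for-programs [4], where the values of the Boolean variables at a given iteration are regular properties of the marked input. Finitely many inputs do not affect the following theorem, so we only consider $k$-loop functions in its proof.

**Theorem 3.2 (Compression dichotomy).** *Let $f:A^*\to B^*$ be polyregular, and let $b_f(s)=\max\{\mathrm{slp}(f(w)):\mathrm{slp}(w)\le s\}$. The following are equivalent:*

1. *$f$ is compatible with compression;*
2. *$b_f$ is bounded by a polynomial;*
3. *$b_f(s)=o(2^s)$;*
4. *there are no $u,x,v\in A^*$ such that $\mathrm{slp}(f(ux^nv))=\Omega(n)$.*

The implications $1\Rightarrow2\Rightarrow3$ are immediate. For $3\Rightarrow4$, note that $\mathrm{slp}(ux^{2^j}v)\le j+O(1)$. Sections 4 to 6 prove $4\Rightarrow1$.

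The bound $\Omega(n)$ is optimal. The function $a^n\mapsto a\#a^2\#\cdots a^n\#$ is not compatible, and its outputs have SLPs of size $O(n)$.

## 4 List programs

We work with nested lists in which items may have negative signs.

**Definition 4.1.** A *sort* is a finite nonempty set of *constructors*, each with a finite, possibly empty, tuple of previously defined argument sorts. An *item* is an expression $\mathsf c(\ell_1,\dots,\ell_r)$, where the $\ell_j$ are lists of the argument sorts of $\mathsf c$. A *list* is an element of the free group generated by the items of a sort. It is *positive* if no inverse occurs in it, at any depth.

Variables have sorts, and a *valuation* maps them to lists. *Terms* are built from variables and $1$ by products, inverses and constructors.

**Definition 4.2.** *Programs* are functions from valuations of a finite set of variables to $\mathbb F$. They form the least class which contains the constants and is closed under product, inverse, substitution of terms for variables, addition of unused variables, and the following operation.

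Let $q$ be a variable, and let $Y(q,x)$ also depend on an item $x$ of the sort of $q$. Formally, $Y$ consists of one program per constructor, with additional variables for the arguments of $x$. Then $\Pi Y$ is the function such that, all other variables being fixed,
$$\Pi Y(1)=1,\qquad \Pi Y(qx)=\Pi Y(q)\,Y(q,x)\quad\text{for all lists }q\text{ and items }x.$$

The function $\Pi Y$ exists and is unique because the Cayley graph of a free group is a tree. We write $Y[q;\ell]=\Pi Y(q)^{-1}\,\Pi Y(q\ell)$.

A *parametric list* is built like a term without variables, except that it may also contain powers $\ell^P$. Here $P$ is an integer-valued polynomial in parameters ranging over $\mathbb Z$.

**Lemma 4.3 (Polynomiality).** *Let $\Phi$ be a program.*

1. *On a valuation by parametric lists, each coefficient of $\Phi$ is a polynomial in the parameters.*
2. *For some $d$, the length of $\Phi(\alpha)$ is $O(|\alpha|^d)$, where $|\alpha|$ is the written length of $\alpha$.*
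3. *Map each variable to a product of fixed lists and of powers $z^t$, with $z$ a fixed list and $t$ a parameter. If the values of $\Phi$ are $h^{P(\bar t)}$ for a fixed $h\neq1$, then $P$ is a polynomial of degree at most $d$.*

**Lemma 4.4 (Genericity).** *If none of the programs $\Phi_1,\dots,\Phi_m$ is identically $1$, then there is a positive valuation on which none of them has value $1$.*

Equalities and commutations between programs are always meant for all valuations. By Lemma 4.4, commutation is transitive among nontrivial programs. Also, if $\Phi$ commutes with $\Psi\Phi\Psi^{-1}$, then it commutes with $\Psi$.

We encode lists as bracketed words, not necessarily reduced. A program is *efficient* if, from SLPs for its arguments, one can compute in polynomial time an SLP for a word over $B\cup B^{-1}$ representing its value. Efficient programs are closed under product, inverse and substitution. For substitution, note that inverting a list of a given sort is a regular function.

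**Lemma 4.5 (Efficient loops).** *Let $Y(q,x)$ be efficient. Then $\Pi Y$ is efficient in each of the following cases:*

1. *$Y$ does not depend on $q$;*
2. *whenever the other variables are fixed, all the values $Y(q,x)$ commute with each other.*

These three lemmas are proved in Appendix A. The programs which come from transducers have a special shape.

**Definition 4.6.** *Positive programs* are built from constants in $B^*$ by concatenation and *loops*. A loop over a variable $\sigma$ has a body $\Psi(\sigma',x,\sigma'')$, given by one positive program per constructor. In the body, $\sigma$ is replaced by new variables $\sigma',\sigma''$ and the arguments of $x$. With $Y(q,x)=\Psi(q,x,x^{-1}q^{-1}\sigma)$ and $q$ fresh, the *forward* loop is $\Pi Y(\sigma)$ and the *backward* loop is $(\Pi(Y^{-1})(\sigma))^{-1}$.

On a positive valuation, a loop concatenates the words $\Psi(\sigma',x,\sigma'')$ over all factorizations $\sigma=\sigma'x\sigma''$, from left to right or from right to left.

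## 5 Factorization forests

Fix a $k$-loop function $f$, with $\mu$ and $f_0,\dots,f_k$ as in Definition 3.1. A *$\mu$-forest* of a nonempty word is an ordered tree whose leaves spell this word. Inner nodes have at least two children. If a node has three or more children, they all have the same idempotent image under $\mu$.

**Theorem 5.1 (Simon [18], see [3]).** *There is a regular function which maps each nonempty word to the bracketed encoding of one of its $\mu$-forests, of height $O(|\mathbb M|)$.*

Forests are nested lists, but $f$ can test whether two children are adjacent, and programs have no such test. We remove this dependence by padding, and then cancel the padding using negative items. For an idempotent $e$, let $S_e^K$ be the set of products of $K$ words of image $e$.

**Definition 5.2.** A *$K$-padded template* $T$ maps each positive valuation $\alpha$ of its variables to a word $T(\alpha)\in A_k^*$. It is one of the following:

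- a fixed word;
- a concatenation of $K$-padded templates with disjoint variables;
- a *hole* $y'[\sigma]y''$, where $y',y''\in S_e^K$. A hole comes with a $K$-padded template $T_{\mathsf c}$ of image $e$ for each constructor $\mathsf c$ of the sort of $\sigma$, whose variables are the arguments of $\mathsf c$. For $\sigma=\mathsf c_1(\alpha_1)\cdots\mathsf c_n(\alpha_n)$, the hole yields
$$y'\,\big(y''\,T_{\mathsf c_1}(\alpha_1)\,y'\big)\cdots\big(y''\,T_{\mathsf c_n}(\alpha_n)\,y'\big)\,y''.$$

All words yielded by a template have the same image under $\mu$, which we call the *image* of the template.

**Lemma 5.3.** *If $T$ is $2^j$-padded, then $\alpha\mapsto f_j(T(\alpha))$ is the restriction of a positive program to positive valuations.*

*Proof.* We use induction on $j$. For $j=0$ the function is constant.

Let $j\ge1$. In a hole, write $y''=y_1y_2$ with $y_1,y_2\in S_e^{2^{j-1}}$. The hole yields the same words as the fixed word $y'$ followed by the hole $y_1[\sigma]y_2$ with templates $T_{\mathsf c}\,y'$. Thus we can turn $y'$ into a fixed word at the price of halving the padding, and symmetrically for $y''$. Doing this recursively makes any $2^j$-padded template $2^{j-1}$-padded.

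We show, by structural induction on $T_2$, that for every $2^j$-padded template $T_1T_2T_3$ the contribution of the positions of $T_2$ to $f_j$ is a positive program.

A fixed word has finitely many positions. Marking one of them gives a $2^{j-1}$-padded template, to which the hypothesis on $f_{j-1}$ applies. By the previous paragraph, the same holds for the two outer paddings of a hole. Concatenation is immediate.

The remaining positions of a hole belong to its items, and we visit them by a loop over $\sigma$. When $\sigma=\sigma'x\sigma''$ and $x$ has constructor $\mathsf c$, the hole becomes the $2^j$-padded template
$$(y'[\sigma']y'')\;T_{\mathsf c}\;(y'[\sigma'']y'').$$
The positions of $x$ are those of $T_{\mathsf c}$ and of the two adjacent paddings. The structural hypothesis covers the former, and we have already treated the latter. ∎

From now on $K=2^k$. For a $K$-padded template $T$ over $A$, let $\Phi_T$ be the positive program given by Lemma 5.3. It is defined on all valuations, positive or not.

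**Proposition 5.4.** *There is a regular function which maps each $w\in A^+$ to a $K$-padded template $T$ over $A$, taken from a fixed finite set, and to a valuation $\alpha$ such that $f(w)=\Phi_T(\alpha)$.*

*Proof.* **Construction.** Compute a forest by Theorem 5.1. To each node we assign a template with the same image, and a valuation. A leaf gets its letter. A node with at most $2K$ children gets the concatenation of their templates and valuations.

Consider a node with children $t_1,\dots,t_n$ of idempotent image $e$, where $n>2K$. Fix $r\in S_e^K\cap A^*$, depending only on $e$. Put $m=n-2K+1$ and
$$y_i=t_i\cdots t_{i+2K-1},\qquad y_i^+=y_it_{i+2K}=t_iy_{i+1}.$$
The node gets the template of $y_1$, followed by a hole $r[\sigma]r$, followed by the template of $y_m$. The sort of $\sigma$ has one constructor for each concatenation of $2K$ or $2K+1$ templates of image $e$ that can arise at smaller heights. Thus each $y_i$ or $y_i^+$, with its valuation, defines an item $\langle y_i\rangle$ or $\langle y_i^+\rangle$. We set
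$$\sigma=\langle y_1\rangle^{-1}\langle y_1^+\rangle\langle y_2\rangle^{-1}\cdots\langle y_{m-1}^+\rangle\langle y_m\rangle^{-1}.$$

As the height is bounded, finitely many templates arise, and the template of a node is a regular property of its subtree. A two-way transducer with regular lookaround prints the valuation by sliding a window of $2K+1$ children at each level. Hence the construction is a regular function.

**Correctness.** Fix $\nu\in B^*$ and an integer $p\ge1$. Write $w_1\equiv w_2$ if, for all $u,v\in A^*$, the coefficients of $\nu$ in $f(uw_1v)$ and $f(uw_2v)$ agree modulo $p$. This is a congruence on $A^*$. Let $N$ be a positive multiple of $p\cdot(k|\nu|)!$. We claim that, for words over $A$,
$$(yz)^Ny\equiv y\qquad\text{whenever }y\in S_e^{2K}\text{ and }\mu(z)=e.\tag{1}$$
Write $y=y'y''$ with $y',y''\in S_e^K$. The words $(yz)^ny=y'(y''zy')^ny''$ are yielded by a hole. By Lemmas 5.3 and 4.3, the coefficient of $\nu$ in $f(u(yz)^nyv)$ is therefore an integer-valued polynomial in $n\ge0$. It is $O(n^{k|\nu|})$, so it is an integer combination of the $\binom ni$ with $i\le k|\nu|$. Its values at $N$ and $0$ agree modulo $p$, which proves (1).

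Let $\alpha_N$ be obtained from the expression of $\alpha$ by replacing each exponent $-1$ by $N-1$, at all depths. It is positive. Under $\alpha_N$, the node considered above yields
$$(y_1rr)^N\,t_1\,(y_2rr)^N\,t_2\cdots t_{m-1}\,(y_mrr)^N\,y_m,$$
where each $t_i$ now stands for the word yielded by that child. Using (1), we delete the $N$-th powers from right to left, which leaves $t_1\cdots t_n$. By induction on the height, $T(\alpha_N)\equiv w$.

Hence the coefficients of $\nu$ in $\Phi_T(\alpha_N)$ and in $f(w)$ agree modulo $p$. The former is an integer-valued polynomial in $N$, and $\alpha_0=\alpha$. Taking $N$ sufficiently divisible, we find that the coefficients of $\nu$ in $\Phi_T(\alpha)$ and $f(w)$ agree modulo $p$. Since $p$ and $\nu$ are arbitrary, $\Phi_T(\alpha)=f(w)$. ∎

## 6 Evaluation of positive programs

### 6.1 Pumpability

**Definition 6.1.** A positive program $\Phi$ is *pumpable* if $\mathrm{slp}(\Phi(\alpha(n)))=\Omega(n)$ for some family $\alpha(n)$ obtained as follows: take a positive valuation and a positive list $z$, and insert $z^n$ at one fixed place, at any depth.

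**Theorem 6.2.** *A positive program which is not pumpable is efficient.*

*Proof of Theorem 3.2, $4\Rightarrow1$.* For a family as in Definition 6.1, the words $T(\alpha(n))$ have the form $ux^nv$. So condition 4 implies that no $\Phi_T$ is pumpable, and by Theorem 6.2 they are all efficient. Given an SLP for $w$, we compute $T$ and SLPs for $\alpha$ by Proposition 5.4 and Theorem 2.1(1). We then evaluate $\Phi_T(\alpha)$ and reduce the result by Theorem 2.1(2). ∎

The rest of this section proves Theorem 6.2. Our lower bounds come from the next lemma, proved in Appendix B. The constants in its last item do not depend on the group elements, which will vary with $n$.

**Lemma 6.3 (Products of powers).** *Let $g_1,\dots,g_m\in\mathbb F\setminus\{1\}$, with $m\ge1$ and no two consecutive ones commuting. Let $h\in\mathbb F$, and let $P_1,\dots,P_m$ be nonconstant integer-valued polynomials of degree at most $d$. Put*
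$$V_j(i)=g_1^{P_1(i)}\cdots g_{j-1}^{P_{j-1}(i)},\qquad V(i)=V_{m+1}(i)\,h.$$

1. *For all but finitely many $i$, no two of the $m$ elements $V_j(i)g_jV_j(i)^{-1}$ commute.*
2. *$V$ is not constant.*
3. *Let $m\ge2D+3$, and let $n$ exceed a bound depending only on $m,d,D$. If a reduced word $Z$ of length at most $n^D$ has $V(0),\dots,V(n)$ as factors, then $\mathrm{slp}(Z)\ge n/(160dm)$.*

### 6.2 Flat programs and their tree

In this subsection, the variables are divided into *static variables* and *cuts* $\bar q=(q_1,\dots,q_r)$. We only display the cuts. The tuples $\bar q',\bar q'',\bar z$ are fresh copies of $\bar q$, and products of tuples are taken componentwise.

**Definition 6.4.** An efficient program $s$ is:

- *static* if it does not depend on the cuts;
- *abelian* if $s(\bar q)$ commutes with $s(\bar q')$;
- *morphic* if it is not abelian, depends on only one cut $q_a$, and satisfies $s(q_az_a)=s(q_a)s(z_a)$.

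Let $\mathcal G$ be the group generated by the abelian and morphic programs. Its elements are called *flat*. The static programs form a subgroup $\mathcal R$. A *syllable* is a non-static abelian program, a morphic program, or the inverse of a morphic program.

Flat programs are efficient. Flatness is preserved when a static variable is replaced by $1$, and when a cut is replaced by $\ell$ or $q_a\ell$, for a term $\ell$ in the static variables. Indeed, abelian programs stay abelian. A morphic program becomes a morphic or abelian program multiplied by a static one.

For an abelian syllable $s$, let $\mathcal A(s)$ be the set of abelian programs $t$ such that $t(\bar q)$ commutes with $s(\bar q')$. By transitivity of commutation, $t(\bar q)$ commutes with $t'(\bar q')$ for all $t,t'\in\mathcal A(s)$. It follows that $\mathcal A(s)$ is a group, and that $\mathcal A(t)=\mathcal A(s)$ for every syllable $t\in\mathcal A(s)$.

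A *point* is a coset $W\mathcal R$ with $W\in\mathcal G$. To a syllable $s$ we associate the set of points
$$\mathrm{bl}(s)=\{t\mathcal R:t\in\mathcal A(s)\}\ \text{ if }s\text{ is abelian},\qquad \mathrm{bl}(s)=\{\mathcal R,s\mathcal R\}\ \text{ otherwise}.$$
A *block* is a set $W\,\mathrm{bl}(s)$ with $W\in\mathcal G$. Let $\mathbb T$ be the bipartite graph which joins each block to its points. It is connected.

We have $\mathrm{bl}(s)=s\,\mathrm{bl}(s^{-1})$, and $c\,\mathrm{bl}(s)=\mathrm{bl}(csc^{-1})$ for $c\in\mathcal R$. So if a block contains $\mathcal R$ and another point, then this block and this point are $\mathrm{bl}(s)$ and $s\mathcal R$ for some syllable $s$. Consequently, a path without backtracking from $\mathcal R$ to $W\mathcal R$ through $m$ blocks gives a product
$$W=s_1\cdots s_m\,c,\qquad c\in\mathcal R,\qquad \mathrm{bl}(s_j^{-1})\ne\mathrm{bl}(s_{j+1})\ \text{ for }j<m,$$
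where the $s_j$ are syllables. We call such a product *reduced*.

The *derivative* of $s$ is the program $\partial s=s(\bar q\bar z)\,s(\bar q)^{-1}$. It is nontrivial when $s$ is a syllable.

**Lemma 6.5.** *If $s,t$ are syllables and $\partial s$ commutes with $\partial t$, then $\mathrm{bl}(s)=\mathrm{bl}(t)$.*

*Proof.* For $H$ morphic in $q_a$, we have $\partial H=H(q_az_aq_a^{-1})$ and $\partial(H^{-1})=H(z_a)^{-1}$. Moreover, $H(z_a)$ commutes with no nontrivial program that is independent of $z_a$, since otherwise $H$ would be abelian by transitivity.

Suppose that one of the syllables, say $s$, is abelian. Then $s(\bar q')$ commutes with $\partial s$, hence with $\partial t$. Setting $\bar q=1$ and using the last observation, we see that $t$ is abelian too. Now $t(\bar q'')$ commutes with $\partial t$, hence with $s(\bar q')$. So $\mathcal A(s)=\mathcal A(t)$.

Otherwise, $s=H^{\pm1}$ and $t=H'^{\pm1}$, with $H,H'$ morphic in $q_a,q_b$. Setting $\bar q=1$ shows that $H(z_a)$ commutes with $H'(z_b)$, so $a=b$.

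Take fresh variables $z,z'$, and any valuation on which neither the pair $H(z),H(z')$ nor the pair $H'(z),H'(z')$ commutes. Then
$$H(z)=g^i,\quad H'(z)=g^{i'},\quad H(z')=h^j,\quad H'(z')=h^{j'},$$
where $g,h$ do not commute and the exponents are nonzero. Since $H(zz')$ commutes with $H'(zz')$, we get $g^ih^jg^{i'}h^{j'}=g^{i'}h^{j'}g^ih^j$, and so $i=i'$. Thus $H(z)=H'(z)$ on all these valuations, and $H=H'$ by Lemma 4.4.

If $t=s^{-1}$, then $H(z_a)$ commutes with its conjugate by $H(q_a)$, so $H$ is abelian, a contradiction. Hence $t=s$. ∎

Given a reduced product, put $U_j=s_1\cdots s_{j-1}$ and $\gamma_j=U_j\,\partial s_j\,U_j^{-1}$. Fix a valuation of all variables, including $\bar z$. As $i$ varies, the elements $s_j(\bar q\bar z^i)s_j(\bar q)^{-1}$ lie in a cyclic group: this holds by definition if $s_j$ is abelian, and otherwise they equal $(\partial s_j)^i$. By Lemma 4.3, their conjugates by $U_j(\bar q)$ can be written $g_j^{P_j(i)}$, where $P_j$ is a polynomial whose degree is bounded independently of the valuation. Therefore
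$$W(\bar q\bar z^i)=g_1^{P_1(i)}\cdots g_m^{P_m(i)}\,W(\bar q),\qquad P_j(0)=0,\qquad g_j^{P_j(1)}=\gamma_j.\tag{2}$$

**Lemma 6.6.** *In a reduced product with $m\ge1$, no two of the programs $\gamma_j$ commute, and $W\notin\mathcal R$. Consequently, $\mathbb T$ is a tree.*

*Proof.* We have $\gamma_j=U_{j+1}\,(\partial(s_j^{-1}))^{-1}\,U_{j+1}^{-1}$. By Lemma 6.5, $\gamma_j$ and $\gamma_{j+1}$ do not commute. Lemma 4.4 gives a valuation on which all $\gamma_j$ are nontrivial and consecutive ones do not commute. Lemma 6.3 then applies to (2), and its item 2 gives $W\notin\mathcal R$.

The value of $\gamma_j$ at $(\bar q\bar z^i,\bar z)$ is $V_j(i)\,g_j^{P_j(i+1)-P_j(i)}\,V_j(i)^{-1}$. For large $i$ the exponents are nonzero, so by item 1 no two of these values commute.

Finally, a cycle in $\mathbb T$ could be translated to pass through $\mathcal R$. It would give a reduced product in $\mathcal R$ with $m\ge1$. ∎

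### 6.3 Removing a loop

Fix a positive program $\Phi$ which is not pumpable. Let $\Psi$ be a subprogram lying below $r$ loops. We call its variables *segments*, and we now describe them in other coordinates.

The $a$-th enclosing loop has selected an item $x_a$, whose constructor is known. The *static variables* of $\Psi$ are the variables of $\Phi$ and the arguments of $x_1,\dots,x_r$. The loops have split each static variable into segments and selected items:
$$\lambda=\sigma_0\,x_{a_1}\,\sigma_1\cdots x_{a_j}\,\sigma_j\qquad(j\ge0).$$
The *cut* $q_a$ is the part which precedes $x_a$ in the product that contains it.

Unfolding these equations expresses the static variables and the cuts as terms in the segments. Each segment occurs exactly once in the resulting terms for the variables of $\Phi$. Conversely, each segment equals $b^{-1}b'$, where $b$ is $1$ or some $q_ax_a$, and $b'$ is a cut or a static variable. These two substitutions are mutually inverse, so we can view $\Psi$ as a program in its static variables and cuts. When all segments are positive, the value of $\Psi$ is a factor of the corresponding value of $\Phi$.

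Since flat programs are efficient, Theorem 6.2 follows from the next statement.

**Proposition 6.7.** *Every subprogram of $\Phi$ is flat.*

We use structural induction. Constants and concatenations are immediate. Consider a loop over a segment $\sigma=b^{-1}b'$. Its body has one more cut $q=q_{r+1}$. In the new coordinates, let $Y(q,x)$ be the body if the loop is forward, and its inverse otherwise. The loop equals
$$\big(\Pi Y(b)^{-1}\,\Pi Y(b')\big)^{\pm1}.$$
It therefore suffices to show that $\Pi Y$ is flat.

Let $X$ contain two items for each constructor of the sort of $\sigma$, all with distinct fresh variables as arguments. We add these variables to the static ones, and form $\mathcal G$, $\mathcal R$ and $\mathbb T$ with the cuts $\bar q=(q_1,\dots,q_{r+1})$. By the induction hypothesis, $Y(q,x)\in\mathcal G$ for each $x\in X$. Hence $Y[q;y]\in\mathcal G$ for each nonempty product $y$ of items of $X$.

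**Lemma 6.8 (Key lemma).** *The distance in $\mathbb T$ from $\mathcal R$ to $Y[q;y]\mathcal R$ is bounded independently of $y\in X^+$.*

*Proof.* Choose $D$ such that $|\Phi(\alpha)|=O(|\alpha|^{D-1})$. Suppose that $W=Y[q;y]$ has a reduced product with more than $(r+1)(2D+2)$ syllables. We show that $\Phi$ is pumpable.

Every syllable depends on some cut. So for some $a$, the set $J$ of indices $j$ such that $s_j$ depends on $q_a$ has at least $2D+3$ elements. For $j\in J$, let $\gamma'_j$ be obtained from $\gamma_j$ by setting all components of $\bar z$ other than $z_a$ to $1$. The program $\gamma'_j$ is nontrivial. It commutes with $\gamma_j$, because either $s_j$ is abelian or $\gamma_j'=\gamma_j$. By Lemma 6.6 and transitivity, no two of the $\gamma'_j$ commute.

We now change variables. Write $\sigma=\sigma'y\sigma''$ and $q=b\sigma'$, regarding $\sigma',\sigma''$ as segments and $y$ as the selected item $x_{r+1}$. Also write $z_a=x_az$. The new variables are the segments, the arguments of the items of $X$, and $z$. This change is invertible. By Lemma 4.4, there is a positive valuation of the new variables on which no two of the $\gamma'_j$ commute.

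Let $\ell,\ell'$ be the values of the segments just before and just after $x_a$. For $0\le i\le n$, let $\alpha(i,n)$ be the positive valuation in which they are replaced by
$$\ell\,(x_az)^i\qquad\text{and}\qquad(zx_a)^{n-i}\,\ell'.$$
We have $\ell(x_az)^i\,x_a\,(zx_a)^{n-i}\ell'=\ell(x_az)^nx_a\ell'$. So the static variables and the cuts other than $q_a$ depend only on $n$, while passing from $\alpha(0,n)$ to $\alpha(i,n)$ multiplies $q_a$ by $z_a^i$.

In particular, the input $\alpha(n)$ of $\Phi$ does not depend on $i$. It is obtained by inserting $(x_az)^n$ at one place. Put $Z=\Phi(\alpha(n))$ if the loop is forward, and $Z=\Phi(\alpha(n))^{-1}$ otherwise. All the words $W(\alpha(i,n))$ are factors of $Z$, and $|Z|\le n^D$ for large $n$.

The commutators of the $\gamma'_j$ are nontrivial at $\alpha(0,0)$. By Lemma 4.3, they are nontrivial at $\alpha(0,n)$ for all large $n$. Apply (2) at this valuation, with the other components of $\bar z$ equal to $1$. The factors with $j\notin J$ are trivial, and the others satisfy the hypotheses of Lemma 6.3, with $m=|J|$ and $d$ independent of $n$. Item 3 gives $\mathrm{slp}(\Phi(\alpha(n)))=\mathrm{slp}(Z)=\Omega(n)$, a contradiction. ∎

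We need three facts about automorphisms of a tree which preserve its bipartition [17, §I.6.4–6.5].

- An automorphism with no fixed vertex translates along a line, so its powers move every vertex arbitrarily far.
- Otherwise, its fixed vertices form a subtree. The one closest to a vertex $o$ lies on the path from $o$ to the image of $o$.
- If finitely many automorphisms and their pairwise products each fix a vertex, then they have a common fixed vertex.

*End of the proof of Proposition 6.7.* For $x\in X$, the substitution $q\mapsto qx$ is an automorphism of $\mathcal G$. It fixes $\mathcal R$ pointwise, preserves each $\mathcal A(s)$, and multiplies each morphic program on the right by a static one. Hence
$$\varphi_x:\ W(q)\,\mathcal R\ \mapsto\ Y(q,x)\,W(qx)\,\mathcal R$$
induces an automorphism of $\mathbb T$. The composition of these maps along a word $y\in X^+$ sends $\mathcal R$ to $Y[q;y]\mathcal R$. By Lemma 6.8, each such composition fixes a vertex. So the $\varphi_x$ have a common fixed vertex $v$.

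We next find a common fixed vertex that involves only one item of $X$. Let $v_x$ be the fixed vertex of $\varphi_x$ closest to $\mathcal R$. All the $v_x$ lie on the path from $\mathcal R$ to $v$. Let $v_{x_0}$ be the farthest from $\mathcal R$. It lies between $v_x$ and $v$ for every $x$, so all the $\varphi_x$ fix it.

This vertex also lies on the path from $\mathcal R$ to $Y(q,x_0)\mathcal R$. By the induction hypothesis, $Y(q,x_0)$ is a product of syllables and static programs involving no item of $X$ except $x_0$. This product defines a walk which covers the path. So $v_{x_0}$ is one of
$$C\mathcal R,\qquad\{C\mathcal R,\,CH\mathcal R\}\ \text{ with }H\text{ morphic},\qquad C\,\mathrm{bl}(s)\ \text{ with }s\text{ abelian},$$
where the flat program $C$ and the syllable $s$ involve no item of $X$ except $x_0$.

The second case reduces to the first. Indeed, $\varphi_x$ sends the two points to $C'\mathcal R$ and $C'H\mathcal R$ for some $C'$. If it swapped them, then $HcH$ would be static for some $c\in\mathcal R$. Setting the cuts to $1$ would give $HcH=c$, so that $H$ would be conjugate to its inverse and hence trivial.

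Put $G(q,x)=C(q)^{-1}\,Y(q,x)\,C(qx)$. There are two cases.

1. If the point $C\mathcal R$ is fixed, then $G(q,x)\in\mathcal R$ for all $x\in X$.
2. If the abelian block $C\,\mathrm{bl}(s)$ is fixed, then $G(q,x)\,\mathrm{bl}(s)=\mathrm{bl}(s)$. Thus $G(q,x)=tc$ and $cs=t'c'$, with $t,t'\in\mathcal A(s)$ and $c,c'\in\mathcal R$. Taking derivatives gives $c\,\partial s\,c^{-1}=\partial t'$, which commutes with $\partial s$. So $c$ commutes with $\partial s$, hence with $s(\bar q')$. Therefore $G(q,x)\in\mathcal A(s)$ for all $x\in X$.

Every constructor has an item $x\ne x_0$ in $X$, whose arguments are variables that occur in neither $C$ nor $s$. So the conclusions hold for arbitrary items. In case 1, $G(q,x)$ does not depend on any cut. In case 2, it commutes with the nontrivial program $s(\bar q')$. By transitivity, its values for any two items and any two tuples of cuts then commute.

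Now substitute $1$ for the arguments of $x_0$. These identities persist, $G$ is efficient, and $C$ is flat over the original static variables. By Lemma 4.5, $\Pi G$ is efficient. It is morphic or abelian in case 1, and abelian in case 2. Finally,
$$\Pi Y(q)=C(1)\;\Pi G(q)\;C(q)^{-1},$$
because the right-hand side satisfies the equations which define $\Pi Y$. Hence $\Pi Y$ is flat. ∎

## 7 Outlook

Theorem 3.2 shows that compatibility with compression is determined by the restrictions of a function to the languages $ux^*v$. It does not provide a procedure for testing this property, nor for finding the evaluation algorithm from a transducer. The reason is that the tree $\mathbb T$ is defined through identities between programs.

Some equivalence test is unavoidable. Let $f,g$ be compatible polyregular functions, and let $\diamond$ and $\#$ be fresh letters. Consider the polyregular function
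$$w\diamond^n\ \mapsto\ \prod_{i=1}^n\#\,f(w)^i\,g(w)^{n-i},$$
with empty output on other inputs. If $f=g$, it equals $(\#f(w)^n)^n$ and is compatible. If $f(w)\ne g(w)$ for some $w$, then its blocks on $w\diamond^n$ are pairwise distinct, so it is not compatible. Thus equivalence of compatible functions reduces to compatibility. Equivalence of polyregular functions is listed as open in [6]. It would be interesting to know whether compatibility reduces to it in turn.

## A Omitted proofs of Section 4

### A.1 Proof of Lemma 4.3

**Item 1.** We use induction on programs, for all parametric valuations at once. Having polynomial coefficients is preserved by products and inverses, and terms map parametric lists to parametric lists.

For $\Pi Y$, we show by induction on the expression $\ell$ that $Y[q;\ell]$ has polynomial coefficients for every parametric $q$. For an item, this is the hypothesis on $Y$. For products and inverses, use
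$$Y[q;\ell\ell']=Y[q;\ell]\,Y[q\ell;\ell'],\qquad Y[q;\ell^{-1}]=Y[q\ell^{-1};\ell]^{-1}.$$
For a power $\ell^P$, let $t$ be a new parameter and put $E(t)=Y[q;\ell^t]$. Then $E(0)=1$ and $E(t+1)=E(t)\,Y[q\ell^t;\ell]$. The last factor has polynomial coefficients and constant term $1$. So the coefficient of $\nu$ in $E(t+1)-E(t)$ is a combination, with polynomial weights, of coefficients of shorter words in $E(t)$. By induction on $|\nu|$ and summation over $t$, all coefficients of $E$ are polynomials. It remains to substitute $P$ for $t$.

**Item 2.** This follows by induction. Substitution increases the length of a valuation linearly, and $\Pi Y(q)$ is a product of at most $|q|$ values $Y^{\pm1}$ on valuations of linear length.

**Item 3.** Let $\nu$ be a shortest nonempty word with a nonzero coefficient $\kappa$ in $h$. Its coefficient in $h^P$ is $\kappa P$, so $P$ is a polynomial by item 1. The valuation has length linear in $\bar t$, and $|P|\le|h^P|$. So item 2 bounds the degree by $d$. ∎

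### A.2 Proof of Lemma 4.4

Choose $\alpha_j$ with $\Phi_j(\alpha_j)\neq1$. Consider the parametric valuation $\alpha_1^{t_1}\cdots\alpha_m^{t_m}$, where products are taken variable by variable. On it, each $\Phi_j$ has a coefficient of a nonempty word which is a nonzero polynomial. A common non-root of these polynomials gives a valuation $\alpha$ on which no $\Phi_j$ is $1$.

Replace each inverse item $x^{-1}$ in $\alpha$, at all depths, by $x^{N-1}$. This gives $\alpha$ for $N=0$, and a positive valuation for $N\ge1$. By Lemma 4.3, every large $N$ is suitable. ∎

### A.3 Proof of Lemma 4.5

We first convert an SLP for the list $q$ into an SLP over an alphabet $\Delta$ of polynomially many signed items, each with its own SLP. By Theorem 2.1, we can delimit the top-level items by a symbol $\#$. For each nonterminal which derives a $\#$, we build bottom-up its part before the first $\#$, its part after the last $\#$, and the sequence of items in between. Each rule creates at most one new item.

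In case 1, replace each letter $x^{\pm1}\in\Delta$ by an SLP for $Y(1,x)^{\pm1}$.

In case 2, fix the other variables. Then $\Pi Y(q)=h^{P(q)}$ for some $h\ne1$ and some integer-valued function $P$. For $\nu=x_1\cdots x_j\in\Delta^*$, define
$$E(\nu)=\prod_{I\subseteq\{1,\dots,j\}}\Pi Y(\nu_I)^{(-1)^{j-|I|}},$$
where $\nu_I$ is the subword at the positions of $I$. The exponent of $h$ in $E(\nu)$ is a $j$-fold finite difference of $P(x_1^{t_1}\cdots x_j^{t_j})$. By Lemma 4.3(3), it vanishes for $j>d$, where $d$ depends only on $\Pi Y$. Möbius inversion gives
$$\Pi Y(q)=\prod_{\nu\in\Delta^*,\ |\nu|\le d}E(\nu)^{\binom q\nu},$$
where $\binom q\nu$ counts the occurrences of $\nu$ as a scattered subword of $q\in\Delta^*$.

There are polynomially many factors. Each $E(\nu)$ is a product of boundedly many values $Y^{\pm1}$ on short lists over $\Delta$. The exponents have polynomially many bits and are computed bottom-up along the SLP. The powers are obtained by repeated squaring. ∎

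## B Proof of Lemma 6.3

We work in the Cayley tree of $\mathbb F$. Each $g\ne1$ translates a line $L_g$, its *axis*, by a distance $\|g\|\ge1$. Commuting nontrivial elements have the same axis. If $g,h$ do not commute, their axes share fewer than $\|g\|+\|h\|$ edges, since otherwise the commutator of $g$ and $h^{\pm1}$ would fix a vertex. The *projection* of a vertex on a line is the closest vertex of this line.

**Claim.** *Let $h_0,\dots,h_r$ be nontrivial, with $r\ge1$ and no two consecutive ones commuting. Let $Q_1,\dots,Q_r$ be nonconstant integer-valued polynomials of degree at most $d$, and let $o$ be a vertex. Let $I$ be the projection of $L_{h_1}$ on $L_{h_0}$, which is a segment or a vertex. For all but $20dr$ integers $i$, the projection of $\xi=h_1^{Q_1(i)}\cdots h_r^{Q_r(i)}o$ on $L_{h_0}$ is within distance $\|h_0\|$ of an endpoint of $I$.*

*Proof.* Let $\pi$ be the projection of $\xi$ on $L_{h_1}$. For all but $20d(r-1)$ values of $i$, it is within $\|h_1\|$ of $h_1^{Q_1(i)}\kappa$, where $\kappa$ is one of at most two fixed vertices of $L_{h_1}$. This is clear for $r=1$, and follows by induction otherwise.

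Let $I'$ be the projection of $L_{h_0}$ on $L_{h_1}$. Discard those $i$ for which some $h_1^{Q_1(i)}\kappa$ is within $2\|h_1\|$ of an endpoint of $I'$. There are at most $2\cdot2\cdot5\cdot d$ of them. For the others, $\pi$ is at distance more than $\|h_1\|$ from both endpoints of $I'$.

If $\pi\notin I'$, the path from $\xi$ to $L_{h_0}$ goes through $\pi$, follows $L_{h_1}$ to $I'$, and ends at an endpoint of $I$. If $\pi\in I'$, then $I=I'$ is the intersection of the axes and $\pi$ is interior to it. So $\pi$ is also the projection of $\xi$ on $L_{h_0}$. As $I$ is shorter than $\|h_0\|+\|h_1\|$, the vertex $\pi$ is within $\|h_0\|$ of an endpoint. ∎

Put $p_j=\|g_j\|$, and let $L_j(i)=V_j(i)L_{g_j}$ be the axis of $V_j(i)g_jV_j(i)^{-1}$. Below, we discard a number of values of $i$ which is bounded in terms of $m$ and $d$ only.

**Item 1.** Let $j<j'$. Choose three vertices $o$ of $L_{g_{j'}}$ at pairwise distances greater than $2p_j$. If $L_j(i)=L_{j'}(i)$, the three vertices $g_{j+1}^{P_{j+1}(i)}\cdots g_{j'}^{P_{j'}(i)}o$ lie on $L_{g_j}$. Unless $i$ is discarded, the Claim puts two of them within $p_j$ of the same vertex, which is impossible. So the lines $L_j(i)$ are pairwise distinct, and the corresponding elements do not commute.

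**Item 2.** Let $\lambda_j(i)$ be the distance between the projections of $1$ and $V(i)$ on $L_j(i)$. Translating by $V_j(i)^{-1}$, these become the projections on $L_{g_j}$ of
$$g_{j-1}^{-P_{j-1}(i)}\cdots g_1^{-P_1(i)}\qquad\text{and}\qquad g_j^{P_j(i)}\big(g_{j+1}^{P_{j+1}(i)}\cdots g_m^{P_m(i)}h\big).$$
Apply the Claim to the first vertex and to the one in parentheses. (When $j=1$ or $j=m$, the corresponding vertex is constant.) We obtain a set of at most four integers $\delta$, independent of $i$, such that each remaining $i$ satisfies, for one of them,
$$\Big|\,\lambda_j(i)-|P_j(i)\,p_j+\delta|\,\Big|\le2p_j.\tag{3}$$
Since $|V(i)|\ge\lambda_j(i)$, the function $V$ is unbounded.

**Item 3.** Put $\eta=1/(32dm)$. By (3), for each $j$, at most $4d(2\eta n+5)$ remaining values of $i$ satisfy $\lambda_j(i)<\eta np_j$. So for large $n$, at least $n/2$ values $i\in\{0,\dots,n\}$ are *good*: they are not discarded, and $\lambda_j(i)\ge\eta np_j\ge2p_j$ for all $j$.

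For good $i$, the path from $1$ to $V(i)$ meets $L_j(i)$ in a segment $R_j$ of length $\lambda_j(i)$. Suppose that $R_j$ and $R_{j'}$ both contain the vertex $1$, where $j\ne j'$ and $p_j\le p_{j'}$. They share at least $\eta np_j$ edges and lie on distinct axes, so $p_{j'}>(\eta n-1)p_j$. All the $p_j$ lie between $1$ and $n^D$. Hence, for large $n$, at most $D+1$ segments contain $1$. Likewise, at most $D+1$ contain $V(i)$.

As $m\ge2D+3$, some $R_j$ contains neither end of the path. The path leaves the axis at both ends of $R_j$. So the label of $R_j$ occurs in $Z$ as a *$p_j$-run*: a factor of period $p_j$ and length at least $2p_j$, flanked on each side by a letter that breaks the period.

One index $j$ serves for at least $n/(2m)$ good values of $i$. By (3), each length $\lambda_j(i)$ is attained by at most $40d$ of them. Thus $Z$ has $p_j$-runs of at least $n/(80dm)$ different lengths.

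Consider an SLP for $Z$ and one of these runs. Take the lowest node of the derivation tree which covers the run and its two flanking letters, and let $X\to X'X''$ be its rule. The run contains the last $p_j$ letters of $X'$ or the first $p_j$ letters of $X''$. Either choice determines the run, by maximal extension with period $p_j$ inside the word derived from $X$. So each rule accounts for at most two lengths, and $\mathrm{slp}(Z)\ge n/(160dm)$. ∎
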